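\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\noindent \textbf{Proof:} \ }{\hfill $\Box$\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{\textbf{Q-System Scattering Diagrams and Real Roots}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In 2008, Kontsevich and Soibelman \cite{KS1} proposed that the Donaldson-Thomas invariants of a quiver are recorded, for all stability conditions at once, by a single element $g$ of a completed quantum torus. The invariants for a given stability condition are found by factoring $g$, and the system of all these factorizations is called a scattering diagram. Gross-Hacking-Keel-Kontsevich \cite{GHKK} attached such a diagram to every skew-symmetrizable exchange matrix and built canonical bases of cluster algebras from it. Their {\em cluster scattering diagram} is defined by a recursion, and it is seldom known in closed form. The model example is the Kronecker quiver, for which $g$ is either side of the identity
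\begin{equation}\label{kron}
\Psi(y^f)\Psi(y^e)=\Psi(y^e)\Psi(y^{2e+f})\cdots\,\Phi(y^{e+f})\,\cdots\Psi(y^{e+2f})\Psi(y^f)
\end{equation}
of \cite{KS1, DGS}. Here $\Psi$ is the quantum dilogarithm and $\Phi(y)=\Psi(-vy)^{-1}\Psi(-v^{-1}y)^{-1}$. The factors $\Psi$ come from mutations, whereas $\Phi$ sits on an {\em imaginary wall} which no sequence of mutations reaches. At the classical level, the corresponding walls in acyclic affine type were determined by Reading \cite{Re} and Reading-Stella \cite{RS}.

The Kronecker quiver is the case $C=(2)$ of two families of exchange matrices indexed by Cartan matrices,
\begin{equation}\label{families}
\begin{pmatrix} C^T-C & -C^T\\ C & 0\end{pmatrix},\qquad
\begin{pmatrix} 0 & -C\\ C & 0\end{pmatrix}.
\end{equation}
The first governs the untwisted Q-systems, by Kedem and Di Francesco-Kedem \cite{Ke, DK}, and the second governs the twisted ones, by Williams \cite{Wi}. They agree when $C$ is symmetric. The first is also the BPS quiver of pure $N=2$ Yang-Mills theory \cite{ACCERV, CD}, and gauge theory predicts how \eqref{kron} should generalize. At weak coupling the only particles without magnetic charge are the W-bosons, so the middle factor ought to become a product with one copy of $\Phi$ for each positive root.

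This prediction has been studied through representations of quivers with potential. Cecotti \cite{Ce} described the relevant category of modules in the ADE case, Cecotti-Del Zotto \cite{CD} extended this physical analysis to the other types, and Chuang-Diaconescu-Manschot-Moore-Soibelman \cite{CDMMS} treated $SU(N)$ by geometric engineering. For affine type A the quivers belong to toric Calabi-Yau threefolds such as local $\PP^1\times\PP^1$, whose spectra were found by Longhi \cite{Lo}, Del Monte-Longhi \cite{DL} and Bridgeland-Del Monte-Giovenzana \cite{BDG}.

For the cluster scattering diagram this method has two limitations. When $C$ is not symmetric, the second matrix in \eqref{families} does not come from a quiver. Moreover, modules compute Bridgeland's stability diagram \cite{Br}. That diagram agrees with the cluster diagram in the presence of a green-to-red sequence \cite{Qi, Mo}, but not in general \cite{CMQ}. We know of no earlier formula for the twisted BCFG types, or for any $C$ of indefinite type. In this paper we compute the quantum cluster scattering diagram of both families for every symmetrizable generalized Cartan matrix.

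Denote the vertices by $e_i, f_i$, and put $\al_i=e_i+f_i$ and $\gamma_{i,m}=m\al_i-f_i$. We regard the $\al_i$ as the simple roots of $C$. For the first family let $d_i=1$ and let $(\ep_i)$ be a symmetrizer of $C$. For the second family let $\ep_i=1$ and let $(d_i)$ be a symmetrizer. For a real root $\al$ conjugate to $\al_i$ we put $d(\al)=d_i$. A subscript $d$ on $\Psi$ or $\Phi$ means that $v$ is replaced by $v^d$.

\begin{thm}\label{main}
Let $C$ be any symmetrizable generalized Cartan matrix, with positive real roots $\Delta_+^{\rm re}$. The quantum cluster scattering diagram of either matrix in \eqref{families} is given by the element
\[
g=\prod_{i,\ m\ge1}\Psi_{d_i}(y^{\gamma_{i,m}})\ \cdot\prod_{\al\in\Delta_+^{\rm re}}\Phi_{d(\al)}(y^\al)\ \cdot\prod_{i,\ m\le0}\Psi_{d_i}(y^{-\gamma_{i,m}}),
\]
where the first and the last product are ordered by increasing $m\ep_i$. This is the factorization of $g$ at every stability condition $\theta$ with $\theta(\al_i)=0$ and $\theta(f_i)>0$ for all $i$.
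\end{thm}

In finite type all roots are real, and we obtain the predicted spectrum. In infinite type the imaginary roots contribute nothing. Since $g$ determines the diagram, every other wall is obtained by reordering this product.

We deduce the theorem from a statement about larger seeds. We may add further vertices $\lambda_s$, joined to each other in any way, provided that each of them is attached to the pairs $e_i,f_i$ as a matter field would be (Definition \ref{matter}). The Weyl group $W$ then acts on the lattice $E$ spanned by the $\al_i$ and the $\lambda_s$.

\begin{thm}\label{gauge}
For a Q-system seed with matter we have $g=PAQ$, where $P$ and $Q$ are the first and the last product of Theorem \ref{main}, and $A$ is the scattering diagram on $E$ with initial data
\[
\sum_{\al\in\Delta_+^{\rm re}}\log\Phi_{d(\al)}(y^\al)+\sum_s\sum_{\beta\in W\lambda_s}\log\Psi_{d_s}(y^\beta).
\]
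\end{thm}

The central step is the following {\em reflection theorem}. It shows that the middle factor has a Weyl symmetry which is not visible in the seed.

\begin{thm}\label{reflect}
For each $i$, the series $\Phi_{d_i}(y^{\al_i})^{-1}A$ is invariant under the simple reflection $s_i$.
\end{thm}

Once this is known, we reflect an arbitrary class to a multiple of a simple root or into the antidominant chamber, as in the proof of Kac's theorem on quiver representations \cite{Ka}. In that chamber the invariants of $A$ are those prescribed by the definition of $g$. All our statements concern the cluster diagram. The stability diagram of a potential can have additional walls.

Section \ref{sec-sd} recalls scattering diagrams and their behaviour under mutation. Section \ref{sec-q} introduces Q-system seeds with matter and computes the factors $P$ and $Q$. The three theorems are proved in Section \ref{sec-proof}. Section \ref{sec-ex} contains examples, together with a positivity result for Toda Hamiltonians of Kac-Moody type. The Appendix proves the mutation theorem in the quantum skew-symmetrizable form in which we use it.

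\section{Scattering diagrams and their initial data}\label{sec-sd}

The material of this section is due to Kontsevich-Soibelman \cite{KS2} and Gross-Hacking-Keel-Kontsevich \cite{GHKK}.

\subsection{The cluster element}

A {\em seed} consists of a lattice $N$ with a finite basis $(b_a)$, a skew-symmetric form $\om:N\times N\to\ZZ$, and positive integers $d_a$, the {\em weights}, such that $\om(b_a,N)\subset d_a\ZZ$. Its exchange matrix has entries $\om(b_a,b_{a'})/d_a$. Let $N^+$ be the set of nonzero vectors with nonnegative coordinates, graded by the sum of the coordinates.

The quantum torus over $\QQ(v)$ has the basis $y^n$ $(n\in N)$ and the product
\[y^ny^{n'}=v^{\om(n,n')}y^{n+n'}.\]
For $S\subset N^+$ closed under addition, let $G(S)$ be the group of formal series $1+\sum_{n\in S}c_ny^n$. We say that such a series is {\em supported on $S$}, and we write $G=G(N^+)$. Define
\[
\Psi_d(y)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}y^k}{k(v^{dk}-v^{-dk})},\qquad
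\Phi_d(y)=\exp\sum_{k\ge1}\frac{(v^{dk}+v^{-dk})\,y^k}{k(v^{dk}-v^{-dk})}.
\]
With these conventions, the Kronecker identity \eqref{kron} holds for $\Psi_d$ and $\Phi_d$ whenever $\om(f,e)=2d$. From $\Psi_d(v^dy)=(1+y)\Psi_d(v^{-d}y)$ we obtain, for an integer $r\ge0$,
\begin{align}
\Psi_d(y^b)\,y^n\,\Psi_d(y^b)^{-1}&=y^n\prod_{j=1}^r\big(1+v^{d(2j-1)}y^b\big)&&\mbox{if }\om(b,n)=rd,\label{conj1}\\
\Psi_d(y^b)^{-1}\,y^n\,\Psi_d(y^b)&=y^n\prod_{j=1}^r\big(1+v^{-d(2j-1)}y^b\big)&&\mbox{if }\om(b,n)=-rd.\label{conj2}
\end{align}
For $r=1$ both right-hand sides equal $y^n+y^{n+b}$.

A linear form $\theta:N\to\RR$ divides $N^+$ into the parts where it is negative, zero and positive. Let $G_-^\theta, G_0^\theta, G_+^\theta$ be the corresponding groups. The middle one normalizes the other two. By induction on the degree, each $h\in G$ has a unique factorization
\[h=h_-^\theta\,h_0^\theta\,h_+^\theta\]
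into elements of these groups, and the factors lie in $G(S)$ if $h$ does. The function $\theta\mapsto h_0^\theta$ is the scattering diagram of $h$.

For $n\in N^+$ put $\theta_n=\om(n,\cdot)$, and let $\iota_n(h)$ be the coefficient of $y^n$ in $\log h_0^{\theta_n}$. The series $\In(h)=\sum_n\iota_n(h)y^n$ is the {\em initial data} of $h$. It lists the incoming walls.

\begin{lem}\label{init}
(a) The map $\In$ is a bijection from $G(S)$ to the set of series $\sum_{n\in S}c_ny^n$.

(b) The coefficient of $y^n$ in $\log h$ is an additive function of $h\in G_0^{\theta_n}$.
\end{lem}
\begin{prf}
Suppose that two elements agree below degree $D$ and differ by $z$ in degree $D$. Since $\theta_n(n)=0$, the same is true of their initial data. This gives (a) by induction on $D$.

If $n=n'+n''$ and $\theta_n(n'')=0$, then $\om(n',n'')=0$. Hence $y^n$ occurs in no commutator in the Lie algebra of $G_0^{\theta_n}$, and (b) follows from the Baker-Campbell-Hausdorff formula.
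\end{prf}

\begin{defn}
The {\em cluster element} of a seed is the element $g\in G$ with $\In(g)=\sum_a\log\Psi_{d_a}(y^{b_a})$. Its scattering diagram is the quantum cluster scattering diagram.
\end{defn}

We record three consequences of the definition.
\begin{description}
\item[Restriction.] Setting some of the $y^{b_a}$ equal to zero is a homomorphism which respects factorizations. It sends $g$ to the cluster element of the remaining vertices.
\item[Rank two.] If the basis is $e,f$ with $\om(f,e)>0$, then $g=\Psi_{d_f}(y^f)\Psi_{d_e}(y^e)$. Indeed, $\theta_n(f)<0<\theta_n(e)$ when both coordinates of $n$ are positive, so this product has $\iota_n=0$ for all such $n$.
\item[Reversal.] The map $y^n\mapsto y^n$ is an anti-isomorphism onto the quantum torus of $-\om$. It sends the factorization at $\theta$ to the factorization at $-\theta$, interchanging the outer factors. It therefore preserves initial data and cluster elements.
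\end{description}

\subsection{Mutations}

Let $b=b_k$ be a basis vector of weight $d$, and write $[x]_+=\max(x,0)$. The {\em mutation at $b$} keeps $N$, $\om$ and the weights, and replaces the basis by
\begin{equation}\label{mutation}
b_k'=-b,\qquad b_a'=b_a+\frac{[\om(b_a,b)]_+}{d}\,b\quad(a\ne k).
\end{equation}
We mark the objects attached to the new seed with a prime.

\begin{thm}\label{mut}
There is a series $u$, supported on $N^+\cap N'^+$, such that
\[g=\Psi_d(y^b)\,u,\qquad g'=u\,\Psi_d(y^{-b}).\]
\end{thm}

The factorization of $u$ is the same in $G$ and in $G'$. Consequently
\begin{align}
g_-^\theta&=\Psi_d(y^b)\,g'^{\,\theta}_-&&\mbox{if }\theta(b)<0,\label{mut1}\\
\Psi_d(y^b)^{-1}g_0^\theta&=g'^{\,\theta}_0\,\Psi_d(y^{-b})^{-1}&&\mbox{if }\theta(b)=0.\label{mut2}
\end{align}
In \eqref{mut1} we have $g'^{\,\theta}_-=u_-^\theta$, and both sides of \eqref{mut2} equal $u_0^\theta$. These two series are again supported on $N^+\cap N'^+$.

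\section{Q-system seeds with matter}\label{sec-q}

\subsection{The seeds and the Weyl group}

Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix. Choose positive integers $d_i,\ep_i$ such that $(d_i\ep_ic_{ij})$ is symmetric and $d_j$ divides $d_ic_{ij}$ for all $i,j$. Both choices made in the Introduction have these properties.

\begin{defn}\label{matter}
A {\em Q-system seed with matter} has a basis consisting of vectors $e_i,f_i$ of weight $d_i$ $(i\in I)$ and finitely many vectors $\lambda_s$ of weight $d_s$. Writing $\al_i=e_i+f_i$, we require that
\begin{gather*}
\om(f_i,f_j)=\om(\al_i,\al_j)=0,\qquad \om(f_i,\al_j)=d_ic_{ij},\\
\om(\al_i,\lambda_s)=0,\qquad \om(f_i,\lambda_s)\le0.
\end{gather*}
No further condition is imposed on $\om(\lambda_s,\lambda_t)$. The seed is {\em pure} if there are no $\lambda_s$.
\end{defn}

We have $\om(f_i,e_j)=d_ic_{ij}$ and $\om(e_i,e_j)=d_jc_{ji}-d_ic_{ij}$. Thus the exchange matrix of a pure seed is the first matrix of \eqref{families} when all $d_i=1$, and the second when all $\ep_i=1$.

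Let $E\subset N$ be spanned by the $\al_i$ and the $\lambda_s$, and let $E^+=E\cap N^+$. For $\beta\in E$ we define
\[
\langle\beta,\al_i^\vee\rangle=\frac{\om(f_i,\beta)}{d_i}\in\ZZ,\qquad s_i(\beta)=\beta-\langle\beta,\al_i^\vee\rangle\al_i.
\]
Then $\langle\al_j,\al_i^\vee\rangle=c_{ij}$. The $\al_i$ lie in the radical of $\om|_E$, so the group $W$ generated by the $s_i$ preserves $\om|_E$. We call $\beta$ {\em antidominant} if $\langle\beta,\al_i^\vee\rangle\le0$ for all $i$. Each $\lambda_s$ is antidominant.

Two conjugate simple roots are joined by a chain of edges with $c_{ij}=c_{ji}=-1$, and along such an edge $d_i$ and $d_j$ divide each other. Hence $d(\al)$ is well defined for a real root $\al$.

\subsection{The two outer factors}

Put $\gamma_{i,m}=m\al_i-f_i$ for $m\in\ZZ$, so that $e_i=\gamma_{i,1}$ and $f_i=-\gamma_{i,0}$. We call $t_{i,m}=m\ep_i$ the {\em time} of $\gamma_{i,m}$. Definition \ref{matter} gives
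\begin{equation}\label{time}
\om(\gamma_{j,l},\gamma_{i,m})=\frac{d_ic_{ij}}{\ep_j}\,(t_{j,l}-t_{i,m}),\qquad \om(\lambda_s,\gamma_{i,m})\le0.
\end{equation}
In particular, monomials with equal times commute. The products
\[P=\prod_{i,\ m\ge1}\Psi_{d_i}(y^{\gamma_{i,m}}),\qquad Q=\prod_{i,\ m\le0}\Psi_{d_i}(y^{-\gamma_{i,m}}),\]
with time increasing from left to right, converge in $G$. For $J\subset I$ let $P_J$ and $Q_J$ be the subproducts over $i\in J$. We write $P_i,Q_i$ when $J=\{i\}$.

\begin{pro}\label{outer}
There is an element $A\in G(E^+)$ such that $g=PAQ$. This is the factorization of $g$ at each $\theta$ which vanishes on $E$ and is positive on all $f_i$.
\end{pro}
\begin{prf}
We claim that one can mutate successively at the vectors $\gamma_{i,m}$ $(m\ge1)$ in the order of time, and that each basis on the way has the form
\begin{equation}\label{basis}
\gamma_{j,m_j},\quad -\gamma_{j,m_j-1}\quad(j\in I),\qquad\lambda_s,
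\end{equation}
where $\gamma_{j,m_j}$ is the first vector of type $j$ that has not been used. This holds initially, with all $m_j=1$. Let $b=\gamma_{i,m_i}$ be the next vector. Then $t_{j,m_j-1}\le t_{i,m_i}\le t_{j,m_j}$ for all $j$. For $j\ne i$ we have $c_{ij}\le0$, and \eqref{time} gives
\[\om(\gamma_{j,m_j},b)\le0,\qquad\om(-\gamma_{j,m_j-1},b)\le0,\qquad\om(\lambda_s,b)\le0.\]
By \eqref{mutation} these vectors do not change. Since $\om(-\gamma_{i,m_i-1},b)=2d_i$, the two vectors of type $i$ become $-b$ and $2b-\gamma_{i,m_i-1}=\gamma_{i,m_i+1}$. This proves the claim.

Let $\theta$ be as in the statement. It is negative on every $\gamma_{i,m}$. Applying \eqref{mut1} repeatedly, we find that $g_-^\theta$ is the product of the first $k$ factors of $P$ and a remainder $R_k\in G$. Each nonzero exponent $n$ of $R_k$ satisfies $\theta(n)<0$ and is a nonnegative combination of the basis \eqref{basis} reached after $k$ steps. Let $p_j$ and $q_j$ be the coefficients of $\gamma_{j,m_j}$ and $-\gamma_{j,m_j-1}$ in $n$. Then
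\[\theta(n)=-\sum_j(p_j-q_j)\theta(f_j),\]
so $p_j>q_j$ for some $j$. For this $j$ the coefficient of $e_j$ in $n$ is $p_jm_j-q_j(m_j-1)\ge m_j$. All $m_j$ tend to infinity with $k$. Therefore $R_k\to1$ and $g_-^\theta=P$.

The relations \eqref{time} also hold for the form $-\om$, the vectors $\tilde\gamma_{i,m}=-\gamma_{i,1-m}$ and the times $\tilde t_{i,m}=(m-1)\ep_i$. We have $\tilde\gamma_{i,1}=f_i$, $-\tilde\gamma_{i,0}=e_i$ and $\tilde t_{j,0}\le\tilde t_{i,1}$. So the same argument applies to $-\om$ and $-\theta$, with $e_i$ and $f_i$ interchanged. By reversal it gives $g_+^\theta=Q$.

Thus $A=P^{-1}gQ^{-1}$ equals $g_0^\theta$ for all these $\theta$ simultaneously. Their common kernel is $E$, so $A\in G(E^+)$.
\end{prf}

\begin{cor}\label{face}
Suppose that $\theta(\al_i)=0$ and $\theta(f_i)\ge0$ for all $i$, and let $J$ be the set of $i$ with $\theta(f_i)=0$. Then $g_0^\theta=P_J\,A_0^\theta\,Q_J$.
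\end{cor}
\begin{prf}
The factors of $P$ with $i\in J$ lie in $G_0^\theta$, and the others lie in $G_-^\theta$. Hence $P\in G_-^\theta P_J$, and likewise $Q\in Q_JG_+^\theta$. Insert these into $g=PA_-^\theta A_0^\theta A_+^\theta Q$, and use the fact that $G_0^\theta$ normalizes $G_\pm^\theta$.
\end{prf}

\section{Proof of the main theorems}\label{sec-proof}

It remains to find $A$. Fix an index $i$. Conjugation by $Q_i$ turns $y^{\al_i/2}+y^{-\al_i/2}$ into the relativistic Toda Hamiltonian of $SL_2$, which has three terms. In Section 4.1 we show that, conversely, a series on $E$ is $s_i$-invariant as soon as its conjugate is a polynomial. In Section 4.2 we obtain the required polynomiality for $A$ from two mutations, which correspond to the left-hand side of \eqref{kron}. In Section 4.3 we compare the initial data of $A$ and $g$ in the antidominant chamber and conclude.

In the first two subsections we write $e,f,\al,d$ for $e_i,f_i,\al_i,d_i$, and $\Psi$ for $\Psi_d$. Thus
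\[Q_i=\cdots\Psi(y^{f+2\al})\,\Psi(y^{f+\al})\,\Psi(y^f).\]

\subsection{A criterion for reflection symmetry}

\begin{lem}\label{toda}
Let $\beta\in E$ and $r=-\langle\beta,\al^\vee\rangle\ge0$. Then $y^\beta(1+y^\al)^r$ is $s_i$-invariant, and $Q_i^{-1}y^\beta(1+y^\al)^rQ_i$ has finitely many terms.
\end{lem}
\begin{prf}
The first assertion holds because $s_i(\beta+k\al)=\beta+(r-k)\al$.

For the second, we work in the lattice generated by $E$, $f$ and $w=-\al/2$, on which $\om$ is still integral. Put $\xi_m=f+m\al$ and
\[h_m=y^w+y^{w+\xi_m}+y^{-w}.\]
We have $\om(\xi_m,w)=-d$. By \eqref{conj2} and \eqref{conj1},
\begin{align*}
\Psi(y^{\xi_m})\,(y^w+y^{w+\xi_m})\,\Psi(y^{\xi_m})^{-1}&=y^w,\\
\Psi(y^{\xi_m})\,y^{-w}\,\Psi(y^{\xi_m})^{-1}&=y^{-w}+y^{w+\xi_{m+1}}.
\end{align*}
So $\Psi(y^{\xi_m})$ conjugates $h_m$ into $h_{m+1}$, and in the limit $Q_ih_0Q_i^{-1}=y^w+y^{-w}$. Now
\[y^\beta(1+y^\al)^r=y^{\beta-rw}(y^w+y^{-w})^r.\]
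The vector $\beta-rw$ pairs trivially with $f$ and $\al$, so $y^{\beta-rw}$ commutes with $Q_i$. The conjugate in question is therefore $y^{\beta-rw}h_0^r$.
\end{prf}

\begin{pro}\label{criterion}
Let $F=\sum_{k\ge0}a_ky^{\beta+k\al}$ with $\beta\in E$. If $Q_i^{-1}FQ_i$ has finitely many terms, then $F$ is a finite sum and is $s_i$-invariant.
\end{pro}
\begin{prf}
We may assume that $a_0\ne0$. Put $r=-\langle\beta,\al^\vee\rangle$. All factors of $Q_i$ except the last raise the $e$-coordinate. So the terms of $Q_i^{-1}FQ_i$ with the smallest $e$-coordinate add up to
\[a_0\,\Psi(y^f)^{-1}y^\beta\,\Psi(y^f).\]
If $r<0$, then by \eqref{conj1} this is $a_0y^\beta$ times the reciprocal of a nonconstant polynomial in $y^f$, and it has infinitely many terms. Hence $r\ge0$.

Subtract $a_0y^\beta(1+y^\al)^r$ from $F$. By Lemma \ref{toda}, we have removed an invariant polynomial and the hypothesis still holds. If the difference is nonzero, the number $r$ attached to its first term has dropped by at least $2$. As this number cannot become negative, we reach zero after finitely many steps.
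\end{prf}

\subsection{The reflection theorem}

Restrict $g=PAQ$ to the two vertices $e,f$. We get $\Psi(y^f)\Psi(y^e)=P_iA_iQ_i$, where $A_i$ is the restriction of $A$. By \eqref{kron}, $A_i=\Phi_d(y^\al)$. Put
\[A^\circ=A_i^{-1}A,\qquad Z=Q_i^{-1}A^\circ Q_i,\qquad L=\ZZ e+\ZZ f.\]
Neither $A^\circ-1$ nor $Z-1$ has an exponent in $L$.

\begin{pro}\label{finite}
Each coset of $L$ in $N$ contains only finitely many exponents of $Z$.
\end{pro}
\begin{prf}
Choose $\theta$ vanishing on $E$ and on $f$, and positive on $f_j$ for all $j\ne i$. Then $\theta(e)=0$ as well. By Corollary \ref{face},
\[g_0^\theta=P_iAQ_i=\Psi(y^f)\Psi(y^e)Z.\]
Mutate at $f$. Since $\om(e,f)<0$, the new basis contains $e$ and $-f$. By \eqref{mut2},
\[\Psi(y^e)Z=g'^{\,\theta}_0\,\Psi(y^{-f})^{-1},\]
and this series is supported on $N^+\cap N'^+$. As $e\in N^+\cap N'^+$, the same is true of $Z$. In the group $G'$ we therefore have
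\[Z\,\Psi(y^{-f})=\Psi(y^e)^{-1}g'^{\,\theta}_0.\]
Now mutate the new seed at $e$, and let $N''^+$ be the resulting cone. Since $\om(-f,e)<0$, its basis contains $-e$ and $-f$. By \eqref{mut2} again, $Z\,\Psi(y^{-f})$ is supported on $N'^+\cap N''^+$. This set contains $-f$, so $Z$ is supported on it too.

We have shown that $Z$ is supported on $N^+\cap N''^+$. The two mutations changed the other basis vectors only by elements of $L$. Hence, on a fixed coset of $L$, the coefficients of $e$ and $f$ are bounded above on $N''^+$. They are nonnegative on $N^+$, and the proposition follows.
\end{prf}

We can now prove Theorem \ref{reflect}. Only finitely many powers of $Z-1$ contribute to a given coset of $L$, so Proposition \ref{finite} also holds for
\[\log Z=Q_i^{-1}(\log A^\circ)\,Q_i.\]
Conjugation by $Q_i$ preserves the cosets of $L$, and $E\cap L=\ZZ\al$. Thus Proposition \ref{criterion} applies to the part of $\log A^\circ$ in each coset. We conclude that $\log A^\circ$ is $s_i$-invariant. In particular, its exponents lie in $S=E^+\cap s_i(E^+)$. Since $s_i$ preserves $S$ and $\om|_E$, it is an automorphism of $G(S)$, and it fixes $A^\circ$. This is Theorem \ref{reflect}.

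\begin{cor}\label{invariance}
Put $\iota_\beta(A)=0$ for $\beta\notin E^+$. Then
\[\iota_{s_i\beta}(A)=\iota_\beta(A)\quad\mbox{for all }\beta\in E\setminus\ZZ\al_i,\]
and the part of $\In(A)$ on $\ZZ\al_i$ is $\log\Phi_{d_i}(y^{\al_i})$.
\end{cor}
\begin{prf}
The factorization of an element of $G(E^+)$ depends only on $\theta|_E$, and $\theta_{s_i\beta}\circ s_i=\theta_\beta$ on $E$. So $s_i$ commutes with $\In$ on $G(S)$, and $\In(A^\circ)$ is $s_i$-invariant. The series $A_i$ is central in $G(E^+)$ and lies in $G_0^{\theta_\beta}$ for every $\beta\in E^+$. Hence $\In(A)=\log A_i+\In(A^\circ)$, and the second summand has no exponent in $\ZZ\al_i$.
\end{prf}

\subsection{The initial data of the middle factor}

\begin{lem}\label{anti}
If $\beta\in E^+$ is antidominant, then $\iota_\beta(A)=\iota_\beta(g)$.
\end{lem}
\begin{prf}
The form $\theta=\theta_\beta$ vanishes on the $\al_i$, and $\theta(f_i)=-d_i\langle\beta,\al_i^\vee\rangle\ge0$. By Corollary \ref{face}, $g_0^\theta=P_JA_0^\theta Q_J$. We take the coefficient of $y^\beta$ in the logarithm, using Lemma \ref{init}(b). No nonzero multiple of a vector $\gamma_{i,m}$ lies in $E$, so the factors of $P_J$ and $Q_J$ contribute nothing.
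\end{prf}

We turn to Theorem \ref{gauge}. Suppose that $\iota_\beta(A)\ne0$. If $\beta$ is neither antidominant nor a multiple of a simple root, choose $i$ with $\langle\beta,\al_i^\vee\rangle>0$. By Corollary \ref{invariance}, $s_i\beta$ has the same nonzero coefficient. So it lies in $E^+$, and its degree is smaller than that of $\beta$. After finitely many steps we arrive at a multiple of a simple root or at an antidominant vector. In the second case, Lemma \ref{anti} and the definition of $g$ show that this vector is a multiple of some $\lambda_s$. Thus every exponent of $\In(A)$ is a positive multiple of a positive real root or of an element of some orbit $W\lambda_s$.

We still have to compute the coefficients at these exponents. Let $k\ge1$. The orbit of $k\lambda_s$ meets no line $\ZZ\al_i$, so $\iota_\beta(A)$ is constant on it. By Lemma \ref{anti}, its value there is the coefficient of $y^k$ in $\log\Psi_{d_s}(y)$. A positive real root $\al$ can be carried to a simple root $\al_j$ by simple reflections, each applied to a positive real root which is not simple. Corollary \ref{invariance} then gives $\iota_{k\al}(A)=\iota_{k\al_j}(A)$, which is the coefficient of $y^k$ in $\log\Phi_{d(\al)}(y)$. This determines $\In(A)$, and hence $A$ by Lemma \ref{init}(a). Together with Proposition \ref{outer}, it proves Theorem \ref{gauge}.

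If $\om|_E=0$, then every $\theta_\beta$ with $\beta\in E^+$ vanishes on $E$, and $\In(A)=\log A$. In this case
\begin{equation}\label{abelian}
A=\prod_{\al\in\Delta_+^{\rm re}}\Phi_{d(\al)}(y^\al)\ \prod_s\prod_{\beta\in W\lambda_s}\Psi_{d_s}(y^\beta).
\end{equation}
For a pure seed we obtain Theorem \ref{main}.

\section{Examples}\label{sec-ex}

We first write out the formula for one Cartan matrix of finite type and for a family of infinite type. We then add matter vertices.

\subsection{The two Q-systems of type $G_2$}

Let $c_{12}=-1$ and $c_{21}=-3$. The long positive roots are $\al_1$, $\al_1+3\al_2$, $2\al_1+3\al_2$, and the short ones are $\al_2$, $\al_1+\al_2$, $\al_1+2\al_2$.

In the untwisted case $(d_1,d_2)=(1,1)$ and $(\ep_1,\ep_2)=(3,1)$. The exponents of $P$ are
\[\gamma_{2,1},\ \gamma_{2,2},\ \gamma_{2,3},\ \gamma_{1,1},\ \gamma_{2,4},\ \gamma_{2,5},\ \gamma_{2,6},\ \gamma_{1,2},\ \dots,\]
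and $A$ is the product of $\Phi_1(y^\al)$ over the six positive roots.

In the twisted case $(d_1,d_2)=(3,1)$ and $(\ep_1,\ep_2)=(1,1)$. The two types alternate in $P$, and
\[A=\prod_{\al\ \rm long}\Phi_3(y^\al)\prod_{\al\ \rm short}\Phi_1(y^\al).\]

\subsection{Oriented squares}

Let $c_{12}=c_{21}=-c$ and $d_i=\ep_i=1$. The quiver is an oriented $4$-cycle with multiplicities $2,c,2,c$. For $c\ge2$ define $a_0=0$, $a_1=1$ and $a_{k+1}=ca_k-a_{k-1}$. Then
\[A=\prod_{k\ge0}\Phi_1(y^{a_{k+1}\al_1+a_k\al_2})\,\Phi_1(y^{a_k\al_1+a_{k+1}\al_2}).\]
For $c=2$ this is the quiver of local $\PP^1\times\PP^1$. The product $PAQ$ matches the spectrum of \cite{Lo, DL}, except that the multiples of $\al_1+\al_2$ are absent. These are the classes of zero-dimensional sheaves. For $c\ge3$ the imaginary roots fill a two-dimensional cone, and $A$ has no factor in that cone.

\subsection{Oriented triangles}

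Take $C=(2)$, all weights equal to $1$, and one matter vertex with $\om(f,\lambda)=-k<0$. The quiver is an oriented triangle with multiplicities $2,k,k$. By \eqref{abelian},
\[g=P\cdot\Phi_1(y^\al)\,\Psi_1(y^\lambda)\,\Psi_1(y^{\lambda+k\al})\cdot Q.\]
Only the two extreme weights of the $(k+1)$-dimensional representation of $SL_2$ appear. For $k=2$ we have the Markov quiver. The missing weight $\lambda+\al$ is then the central class, on which the cluster and stability diagrams are known to differ \cite{CMQ}.

\subsection{Toda Hamiltonians of Kac-Moody type}

Let $C$ be any symmetrizable generalized Cartan matrix, and take all weights equal to $1$. Add matter vertices with $\om(\lambda_s,\lambda_t)=0$. They may be given arbitrary antidominant weights. The series
\[H_s=P\,\Big(\sum_{\beta\in W\lambda_s}y^\beta\Big)\,P^{-1}\]
commute with each other. For $C=(2)$ and $\langle\lambda,\al^\vee\rangle=-1$ we get the relativistic Toda Hamiltonian $y^\lambda+y^{\lambda+e}+y^{\lambda+\al}$. The conjugate of a single monomial $y^\beta$ can have negative coefficients, but these cancel in the sum over an orbit.

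\begin{cor}
All coefficients of $H_s$ lie in $\ZZ_{\ge0}[v^{\pm1}]$.
\end{cor}
\begin{prf}
We use the following consequence of the positivity theorem of Davison-Mandel \cite{DM}. If all weights are $1$, $n\in N^+$ is primitive and $\theta$ is generic in $n^\perp$, then the coefficient of $y^n$ in $(v-v^{-1})\log g_0^\theta$ lies in $\ZZ_{\ge0}[v^{\pm1}]$.

Let $g_{\rm pure}$ be the element of Theorem \ref{main}. Modulo terms of degree at least two in the matter vertices, \eqref{abelian} gives
\[g=\Big(1+\frac{1}{v-v^{-1}}\sum_sH_s\Big)\,g_{\rm pure}.\]
An exponent $n$ of $H_s$ has $\lambda_s$-coordinate $1$. So it is primitive, and there is a generic $\theta\in n^\perp$ which is positive on all $e_i$ and $f_i$. Then $g_{\rm pure}\in G_+^\theta$, and $y^n$ has the same coefficient in $H_s$ as in $(v-v^{-1})\log g_0^\theta$.
\end{prf}

\begin{rem}
In type A the orbit sums are monomial symmetric functions. These are identified with theta functions, by a different argument, in the proof of Shareshian-Wachs positivity in \cite{OA}.
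\end{rem}

\appendix

\section{Appendix: Mutation of the cluster element}

Theorem \ref{mut} is a form of the mutation invariance of \cite{GHKK}. Its quantum skew-symmetric case is treated in \cite{Mo, DM}. We adapt the argument of \cite{GHKK} to our setting. The point is to characterize $u$ in a way that treats the two seeds alike.

\subsection{Admissible elements}

Write $\Psi=\Psi_d(y^b)$, where $b=b_k$. Let $N_*$ be the set of vectors whose coordinates other than the $k$-th are nonnegative and not all zero. In this Appendix, the {\em degree} of such a vector is the sum of these coordinates. Both $N_*$ and the degree are unchanged by the mutation.

Let $\hat G$ be the group of series $1+\sum_{n\in N_*}c_ny^n$ with finitely many terms in each degree. It has unique factorizations, just as $G$ does. It is contained in the larger group in which the part of a series on a coset $n+\ZZ b$ may be any element of $y^n\,\QQ(v)(y^b)$. On the larger group, \eqref{conj1} and \eqref{conj2} define an automorphism $\Ad_\Psi$.

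We call $u\in\hat G$ {\em admissible} if $\bar u=\Ad_\Psi u$ also lies in $\hat G$. For such $u$ and $n\in N_*$ we put
\[
j_n(u)=\begin{cases}\iota_n(u),&\om(b,n)\ge0,\\ \iota_n(\bar u),&\om(b,n)\le0,\end{cases}
\]
where $\iota_n$ is defined as before. The two expressions agree when $\om(b,n)=0$. Indeed, $\theta_n$ then vanishes on $b$, so $\Ad_\Psi$ respects the factorization at $\theta_n$, and it acts trivially on the coset of $n$. In each degree only finitely many $j_n(u)$ are nonzero, because such an $n$ is a sum of exponents of $u$ or of $\bar u$.

\begin{lem}\label{adm}
There is a unique admissible $u$ such that
\[\sum_nj_n(u)y^n=\sum_{a\ne k}\log\Psi_{d_a}(y^{b_a}).\]
It is supported on $N^+$, and $g=\Psi u=\bar u\Psi$.
\end{lem}
\begin{prf}
Suppose that two admissible elements agree below degree $D$ and differ by $z$ in degree $D$. Their numbers $j_n$ agree below degree $D$. In degree $D$ they differ by the coefficients of $z$ on the cosets with $\om(b,n)\ge0$, and by those of $\Ad_\Psi z$ on the other cosets. This gives uniqueness.

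On the cosets of the first kind $\Ad_\Psi$ is multiplication by a polynomial in $y^b$, and on the other cosets the same is true of $\Ad_\Psi^{-1}$. Hence any finite correction of the $j_n$ in degree $D$ is produced by multiplying $u$ by an admissible element $\exp z$. If the correction has its exponents in $N^+$, then so have $z$ and $\Ad_\Psi z$. Starting from $u=1$, we obtain by induction a solution such that $u$ and $\bar u$ are supported on $N^+$.

Put $h=\Psi u=\bar u\Psi\in G$. Then $h_0^\theta$ equals $u_0^\theta$, $\Psi u_0^\theta$ or $\bar u_0^\theta$ according as $\theta(b)$ is negative, zero or positive. Using Lemma \ref{init}(b) in the middle case, we find that $\iota_n(h)=j_n(u)$ for $n\in N^+\setminus\ZZ b$. On $\ZZ b$ the initial data of $h$ is $\log\Psi$. Therefore $h=g$.
\end{prf}

\subsection{Comparison of the two seeds}

Put $\Psi'=\Psi_d(y^{-b})$. The map $T(n)=n+\frac{\om(b,n)}{d}\,b$ preserves $\om$, so it induces an automorphism of $\hat G$ with $\iota_{Tn}(Tu)=\iota_n(u)$. If $\om(b,n)=rd\ge0$, then
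\[
\Ad_{\Psi'}\Ad_\Psi\,y^n=y^n\prod_{j=1}^r\frac{1+v^{d(2j-1)}y^b}{1+v^{-d(2j-1)}y^{-b}}=v^{dr^2}y^ny^{rb}=y^{n+rb}.
\]
The case $r<0$ follows by taking inverses. Thus the commuting automorphisms $\Ad_{\Psi'}$ and $\Ad_\Psi$ have the product $T$.

Let $u$ be as in Lemma \ref{adm}, and put $u'=T^{-1}\bar u$. Then $\Ad_{\Psi'}u'=u$, so $u'$ is admissible for the vector $-b$ of the mutated seed. Its data are
\[
j'_n(u')=\begin{cases}\iota_n(u)=j_n(u),&\om(b,n)\ge0,\\ \iota_{Tn}(\bar u)=j_{Tn}(u),&\om(b,n)\le0.\end{cases}
\]
By \eqref{mutation}, for $a\ne k$ we have $b'_a=b_a$ if $\om(b,b_a)\ge0$, and $b'_a=T^{-1}b_a$ otherwise. Hence
\[\sum_nj'_n(u')y^n=\sum_{a\ne k}\log\Psi_{d_a}(y^{b'_a}).\]
Lemma \ref{adm}, applied to the mutated seed, now gives $g'=(\Ad_{\Psi'}u')\,\Psi'=u\Psi'$. In particular $u$ is also supported on $N'^+$, and Theorem \ref{mut} follows.

\end{document}
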